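\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\UU}{\mathcal U}
\newcommand{\HH}{\mathcal H}
\newcommand{\XX}{\mathcal X}
\newcommand{\eop}{\hfill$\square$\medskip}
\DeclareMathOperator{\Cpct}{Cap}
\DeclareMathOperator{\Co}{Co}
\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{d}
\DeclareMathOperator{\Haus}{D_H}

\begin{document}

\title{The Hausdorff Limits of Julia Sets\\ of Orthogonal Polynomials}
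\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a non-polar compact set $S\subset\C$ without isolated points, we determine all Hausdorff limits of the Julia sets, and of the filled Julia sets, of orthonormal polynomials for measures with support $S$. The answer is expressed through zeros of Cauchy transforms, and a single regular measure produces every possible limit. For an arbitrary non-polar compact support we determine the parts of the limits that lie off the support, and we show that every limit contains the whole outer boundary.
\end{abstract}

\section{Introduction and main results}

Let $\mu$ be a Borel probability measure on $\C$ whose support $S$ is compact and non-polar, and let
\[
P_n(z)=P_n(\mu;z)=\gamma_nz^n+\cdots,\qquad \gamma_n>0,
\]
be its orthonormal polynomials. For $n\ge2$ we write $K_n$ for the filled Julia set of $P_n$ and $J_n=\partial K_n$ for the Julia set. Christiansen, Henriksen, Pedersen and Petersen \cite{CHPP} asked how the limits of these sets are related to $S$. The purpose of this paper is to identify the limits.

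Let $\Om$ be the unbounded component of $\C\sm S$, with Green's function $g_\Om$, and put $K=\C\sm\Om$ and $J=\partial K$. We write $S'$ for the set of non-isolated points of $S$, $\Co$ for the convex hull and $\Po$ for the polynomial convex hull. The measure $\mu$ is \emph{regular} \cite{StT} if $\gamma_n^{-1/n}\to\Cpct(S)$. By a \emph{limit} of a bounded sequence of compact sets we mean the limit of a subsequence in the Hausdorff distance $\Haus$. The $\liminf$ of the sequence is the intersection of its limits, and the $\limsup$ is their union.

Our starting point is the following theorem. In it $V_\eps=\{g_\Om\ge\eps\}$, and $E_\mu$ is the subset of $S$ on which the minimal carrier Green's function of $\mu$ is positive.

\begin{thm}[{\cite[Theorem 1.3]{CHPP}}]\label{old}
If $\limsup\gamma_n^{1/n}<\infty$, then
\[
\overline{J\sm E_\mu}\subseteq\liminf_{n\to\infty}J_n,\qquad \limsup_{n\to\infty}K_n\subseteq\Co(K),
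\]
and $\Cpct(V_\eps\cap K_n)\to0$ for every $\eps>0$.
\end{thm}

Petersen and Uhre \cite{PU} later showed, for every $\mu$, that a point of $K_n$ has a bounded number of preimages under $P_n$ in each compact subset of $\Om$. They also proved that for regular $\mu$ the measures of maximal entropy converge to the equilibrium measure of $S$. Bounds of the type in Theorem~\ref{old} have been obtained for Chebyshev polynomials \cite{CHPP2} and for asymptotically minimal polynomials \cite{BE}.

Our first result removes both the hypothesis and the exceptional set from Theorem~\ref{old}, and adds a rate.

\begin{thm}\label{bounds}
For every probability measure with compact non-polar support $S$, the following hold.
\begin{enumerate}
\item[(i)] We have
\[
J\subseteq\liminf_{n\to\infty}J_n\subseteq\limsup_{n\to\infty}K_n\subseteq S\cup\Co(S').
\]
\item[(ii)] For each compact $V\subset\Om$ there are $m$, $n_0$ and $c>0$, depending only on $S$ and $V$, such that for $n\ge n_0$ the set $V\cap K_n$ is covered by $m$ discs of radius $e^{-cn}$ and has capacity at most $e^{-cn}$. Moreover, $\Cpct(V_\eps\cap K_n)\to0$ for every $\eps>0$.
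\end{enumerate}
\end{thm}

The main result says which sets between these bounds actually occur. To state it we need the Cauchy transform
\[
\hat\nu(z)=\int\frac{d\nu(x)}{z-x},\qquad z\notin\supp\nu,
\]
and a definition.

\begin{defn}
For a non-empty compact set $L$, let $W(L)$ be the union of the components of $\C\sm L$ that meet $S$. Let $U=U(L)$ be obtained by filling in their holes:
\[
U=\bigcup\{\Po(C)\mid C\subset W(L)\text{ compact}\}.
\]
We consider three conditions on $L$.
\begin{enumerate}
\item[(L1)] There is a probability measure $\nu$, supported in $S'\sm U$, such that $\hat\nu=0$ on $U\cup(L\sm S)$.
\item[(L2)] Either $L\cap U=\emptyset$, or $0\in L\sm U$.
\item[(L3)] $0\notin U$.
\end{enumerate}
\end{defn}

The origin has a special role because $P_n\to0$ weakly in $L^2(\mu)$.

\begin{thm}\label{main}
Let $S$ be a non-polar compact set without isolated points or, more generally, without isolated points in $\{0\}\cup\Int K$.
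\begin{enumerate}
\item[(i)] For every probability measure with support $S$, each limit of $\{J_n\}$ satisfies (L1) and (L2), and each limit of $\{K_n\}$ satisfies (L1)--(L3).
\item[(ii)] There is a regular measure with support $S$ for which every $L$ satisfying (L1) and (L2) is a limit of $\{J_n\}$, and every $L$ satisfying (L1)--(L3) is a limit of $\{K_n\}$.
\end{enumerate}
\end{thm}

With no assumption on isolated points we have the following.

\begin{thm}\label{general}
Let $S$ be any non-polar compact set.
\begin{enumerate}
\item[(i)] If $L$ is a limit of $\{J_n\}$ or $\{K_n\}$ for a probability measure with support $S$, then $\hat\nu=0$ on $L\sm S$ for some probability measure $\nu$ on $S'$.
\item[(ii)] There is a regular measure with support $S$ for which $S\cup Z$ is a limit of both $\{J_n\}$ and $\{K_n\}$ whenever $Z$ is relatively closed in $\C\sm S$ and $\hat\nu=0$ on $Z$ for some probability measure $\nu$ on $S'$. For this measure
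\[
\limsup_{n\to\infty}J_n=\limsup_{n\to\infty}K_n=S\cup\Co(S'),
\]
and $\liminf J_n=J$ provided $0$ is not an isolated point of $K$.
\end{enumerate}
\end{thm}

So the bounds in Theorem~\ref{bounds}(i) are optimal. Also, regularity places no restriction on the limit sets, although by \cite{PU} it determines the limit of the measures of maximal entropy. If $S=J$, every limit contains $S$ and Theorem~\ref{general} is a complete description. One case is not completely settled here: if $S\neq J$ and $S$ has an isolated point in $\{0\}\cup\Int K$, we do not determine all the ways in which a limit can meet $S\sm J$. Remark~\ref{isolated} shows that (L2) can then fail.

The necessary conditions are proved in Section~\ref{sec:nec}. They start from a classical identity, which Saff \cite{Saff} and Simanek \cite{Sim} used for ratio asymptotics. The converse occupies Sections~\ref{sec:con} and~\ref{sec:real}. Its closest precedent is the work of Simon and Totik \cite{SiT}, who constructed a measure on the unit circle with universal zero distribution and described the limit sets of zeros in the disc. From there, and from \cite[Example 2.1.2]{StT}, we borrow three ideas: atoms that attract zeros, weights of Bernstein--Szeg\H{o} type $|P|^{-2}$, and a topological existence argument. Fekete polynomials were used to shape Julia sets, with no orthogonality constraint, by Lindsey and Younsi \cite{LY}.

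\section{Preliminaries from dynamics and potential theory}

We fix $S$ and use \cite{Ran} for standard potential theory. The open disc with centre $z$ and radius $r$ is $\D(z,r)$, Euclidean distance is $\dist$, and $\|\cdot\|_\Sigma$ is the supremum norm on $\Sigma$. Let $\PP$ be the compact space of probability measures supported \emph{in} $S$. Its weak* topology is induced by the norm
\[
\|\mu\|_*=\sup\Bigl\{\Bigl|\int\varphi\,d\mu\Bigr| \;\Big|\; |\varphi|\le1,\ \varphi\text{ is $1$-Lipschitz}\Bigr\}.
\]
On measures with infinite support, $P_n(\mu)$ depends continuously on $\mu$.

The zeros of $P_n$ lie in $\Co(S)$ by Fej\'er's theorem \cite[Lemma 1.1.3]{StT}. If $S\subset\D(0,\rho)$, it follows that $1\le\gamma_n(2\rho)^n$, and so $|P_n(z)|\ge((|z|-\rho)/2\rho)^n$ for $|z|>\rho$. Hence there is an $R$, depending only on $S$, such that
\begin{equation}\label{R}
|P_n(z)|\ge2|z|\qquad(|z|\ge R,\ n\ge2).
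\end{equation}
In particular $K_n\subset\D(0,R)$. Recall that $J_n$ and $K_n$ are completely invariant under $P_n$ and that $\Cpct(K_n)=\gamma_n^{-1/(n-1)}$.

For a non-polar compact set $\Sigma$, let $\om_\Sigma$ be its equilibrium measure and put $g_\Sigma(z)=\int\log|z-x|\,d\om_\Sigma(x)-\log\Cpct(\Sigma)$. Since $g_\Sigma\ge0$, Jensen's inequality gives
\begin{equation}\label{monic}
\|p\|_\Sigma\ge\|p\|_{L^2(\om_\Sigma)}\ge\Cpct(\Sigma)^m\qquad(p\text{ monic of degree }m).
\end{equation}
We also use Hilbert's lemniscate theorem \cite[Theorem 5.5.8]{Ran}: if $C\ne\emptyset$ is compact and $V\supset\Po(C)$ is open, there is a polynomial $q$ with $|q|<1$ on $C$ and $|q|>1$ on $\C\sm V$.

\begin{lemma}\label{U}
The set $U=U(L)$ is open and contains $\Po(C)$ for each compact $C\subset U$. Every component of $U$ meets $S$, and $(S\sm U)\cup\partial U\subseteq L$. If (L1) holds, then
\[
U\subseteq\Int K,\qquad J\subseteq L\subseteq S\cup\Co(S'),
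\]
and $L\cap\Om$ has no accumulation point in $\Om$.
\end{lemma}
{\it Proof.}
Put $W=W(L)$. The hull of a compact set lies in the interior of the hull of any compact neighbourhood of it. Exhausting $W$ by compact sets therefore gives the first sentence. Every component of $\Po(C)$ meets $C$. Hence every component of $U$ contains a component of $W$, and so meets $S$. Clearly $S\sm L\subseteq U$. A component of $\C\sm L$ which is not part of $W$, but meets $\Po(C)$ for a compact $C\subset W$, is contained in $\Po(C)$. Thus each component of $\C\sm L$ is contained in $U$ or disjoint from it, and $\partial U\subseteq L$.

Let $\nu$ be as in (L1). Since $z\hat\nu(z)\to1$ at infinity, the zeros of $\hat\nu$ in $\Om$ are isolated. This proves the last assertion and shows that $U$ misses $\Om$, hence also $\overline\Om$. So $J\subseteq S\sm U\subseteq L$. Finally, if $z\notin\Co(S')$, the numbers $1/(z-x)$, $x\in S'$, lie in an open half-plane whose boundary passes through $0$, and so $\hat\nu(z)\ne0$.
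\eop

\begin{lemma}\label{discs}
Let $\Sigma$ be compact and non-polar, and let $\Sigma(r)$ be obtained from $\Sigma$ by deleting the open discs of radius $r$ about finitely many given points. As $r\to0$, we have $\Cpct(\Sigma(r))\to\Cpct(\Sigma)$, and $g_{\Sigma(r)}\to g_\Sigma$ locally uniformly off $\Sigma$.
\end{lemma}
{\it Proof.}
As $\om_\Sigma$ has no atoms, the energies of its normalized restrictions to $\Sigma(r)$ tend to its own energy. So the capacities converge. By semicontinuity of the energy and uniqueness of $\om_\Sigma$, it follows that $\om_{\Sigma(r)}\to\om_\Sigma$ weak*. This gives the second claim.
\eop

An $N$-point Fekete set of a compact set $\Sigma$ is a subset that maximizes the product of the mutual distances. Its Lagrange basis polynomials are bounded by $1$ on $\Sigma$.

\begin{lemma}\label{fekete}
Let $X_N$ be an $N$-point Fekete set of a non-polar compact set $\Sigma$, where $N\ge2$. There is a measure $\lambda_N$ on $X_N$, of mass less than $2/3$, which gives each point mass at least $N^{-3}$ and satisfies
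\[
\int|p|^2\,d\lambda_N\ge(m+1)^{-4}\bigl(N^{-2/N}\Cpct(\Sigma)\bigr)^{2m}
\]
for all monic $p$ of degree $m$ with $1\le m<N$.
\end{lemma}
{\it Proof.}
Let $X_{N,m}$ be an $(m+1)$-point Fekete set of the finite set $X_N$, and put
\[
\lambda_N=\sum_{m=1}^{N-1}(m+1)^{-3}\sum_{x\in X_{N,m}}\de_x.
\]
The assertions about masses are clear. Lagrange interpolation at $X_{N,m}$ gives $\|p\|_{X_N}^2\le(m+1)^4\int|p|^2d\lambda_N$. Interpolating $p^j$ at $X_N$, with $j=\lfloor(N-1)/m\rfloor\ge N/(2m)$, gives $\|p\|_\Sigma\le N^{2m/N}\|p\|_{X_N}$. Now apply \eqref{monic}.
\eop

\section{Constraints on the limits of $J_n$ and $K_n$}\label{sec:nec}

In this section $\mu$ has support $S$, and $\nu_n=|P_n|^2\mu\in\PP$. By orthogonality,
\begin{equation}\label{orth}
\int\frac{P_n(x)-P_n(z)}{z-x}\,\overline{P_n(x)}\,d\mu(x)=0\qquad(z\in\C).
\end{equation}
For $z\notin S$ this is the identity mentioned in the introduction:
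\begin{equation}\label{PQ}
\hat\nu_n(z)=P_n(z)Q_n(z),\qquad Q_n(z)=\int\frac{\overline{P_n(x)}}{z-x}\,d\mu(x).
\end{equation}
The next proposition contains Theorems~\ref{main}(i) and~\ref{general}(i).

\begin{prop}\label{nec}
Every limit $L$ of $\{J_n\}$ or of $\{K_n\}$ satisfies (L1). If $S$ has no isolated point in $\Int K$, then $L$ satisfies (L2), and also (L3) if it is a limit of $\{K_n\}$.
\end{prop}
{\it Proof.}
Let $L_n$ stand for $J_n$ or $K_n$, as the case may be. We work along a subsequence for which $L_n\to L$ and $\nu_n\to\nu$. By Bessel's inequality, $P_n\to0$ weakly in $L^2(\mu)$.

First, $L$ is not a single point $p$. Otherwise $K_n\to\{p\}$. Choose a disc $\Delta$ with $\mu(\Delta)>0$ at a distance $2r>0$ from $p$, and points $a_n\in K_n$. All zeros of $P_n-a_n$ lie in $K_n$, so for large $n$
\[
\gamma_nr^n\mu(\Delta)^{1/2}\le\|P_n-a_n\|_{L^2(\mu)}\le1+R.
\]
Thus $\liminf\Cpct(K_n)\ge r$, a contradiction.

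We can therefore choose $a_n,b_n\in L_n$ with distinct limits. On a compact subset of $\C\sm L$, the functions $(P_n-a_n)/(b_n-a_n)$ omit $0$ and $1$ for large $n$, by complete invariance. By Montel's theorem, $\{P_n\}$ is normal on $\C\sm L$. On a disc $\Delta$ centred on $S$ we have $\inf_\Delta|P_n|\le\mu(\Delta)^{-1/2}$, so no subsequence tends to infinity on a component that meets $S$. Hence $\{P_n\}$ is locally bounded on $W(L)$, and by the maximum principle on $U$. We may assume that $P_n\to f$ locally uniformly on $U$.

Let $\varphi$ be continuous with compact support in $U$. Then
\[
\int\varphi\,d\nu=\int\varphi|f|^2\,d\mu=\lim\int\varphi\bar fP_n\,d\mu=0.
\]
So $\nu(U)=0$, and $f=0$ on $S\cap U$. At an isolated point $x$ of $S$, weak convergence gives $P_n(x)\to0$, whence $\nu(\{x\})=0$. Thus $\supp\nu\subseteq S'\sm U$.

Write $\mathcal C\varphi(x)=\int\varphi(z)(z-x)^{-1}dA(z)$, where $dA$ is area measure. This is a continuous function of $x$. Integrating \eqref{orth} against $\varphi\,dA$ gives
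\[
\int\mathcal C\varphi\,d\nu_n=\int\mathcal C(\varphi P_n)\,\overline{P_n}\,d\mu.
\]
The left side tends to $\int\varphi\hat\nu\,dA$. The right side tends to $0$, because $\mathcal C(\varphi P_n)\to\mathcal C(\varphi f)$ uniformly. Hence $\hat\nu=0$ on $U$.

If $z\in L\sm S$, choose $z_n\in L_n$ with $z_n\to z$. Then $|P_n(z_n)|\le R$, and $Q_n(z_n)\to0$ by weak convergence. So \eqref{PQ} gives $\hat\nu(z)=0$. This proves (L1).

Suppose now that $S$ has no isolated point in $\Int K$. By Lemma~\ref{U}, every component of $U$ meets $S'$, and so $f\equiv0$. If $z\in L\cap U$ and $L_n\ni z_n\to z$, then $L_n\ni P_n(z_n)\to0$. Thus $L\cap U\ne\emptyset$ implies $0\in L$, and we are done unless $0\in U$. In that case a small disc $\Delta$ about $0$ is mapped into itself for large $n$, so $\Delta\subset\Int K_n$. If $L_n=J_n$, this gives $0\notin L$, hence $L\cap U=\emptyset$, and (L2) holds. If $L_n=K_n$, it gives $U\subseteq L$, since each point of $U$ is mapped into $\Delta$ for large $n$. This is impossible, because $U$ contains the non-empty set $W(L)$.
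\eop

{\it Proof of Theorem~\ref{bounds}.}
Part (i) follows from Proposition~\ref{nec} and Lemma~\ref{U}.

For (ii), choose a polynomial $q$, of degree $d$ say, with $|q|\le1$ on $K$ and $|q|\ge2$ on $V$. Let $j=\lfloor n/d\rfloor$ and $z\in V\cap K_n$. The function $(1-q(x)^j/q(z)^j)/(z-x)$ is a polynomial in $x$ of degree less than $n$. Subtracting it from the kernel in \eqref{PQ}, we obtain
\begin{equation}\label{small}
|\hat\nu_n(z)|\le R\,2^{-j}/\dist(V,S).
\end{equation}
For each $\nu\in\PP$ there is a finite union of closed discs in $\Om$ which covers $V$ and has no zero of $\hat\nu$ on its boundary. Apply Rouch\'e's theorem and the minimum principle on this union to the measures near $\nu$, and then use the compactness of $\PP$. We get $m$ and $c_0>0$ such that every $\nu\in\PP$ satisfies $|\hat\nu|\ge c_0|p_\nu|$ on $V$, for some monic $p_\nu$ of degree at most $m$. By \eqref{small}, there is $c>0$ with
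\[
V\cap K_n\subseteq\{|p_{\nu_n}|<e^{-cmn}\}
\]
for large $n$. This gives both the covering and the capacity estimate.

Finally, suppose that $K_n\to L$ along a subsequence. The set $V_\eps$ is closed, so $V_\eps\cap K_n$ eventually lies in any given neighbourhood of $V_\eps\cap L$. The latter set is polar, since $V_\eps\cap K$ is polar and $L\cap\Om$ is countable. Hence $\Cpct(V_\eps\cap K_n)\to0$.
\eop

\section{Prescribing an orthonormal polynomial of a regular measure}\label{sec:con}

The measures in Theorems~\ref{main} and~\ref{general} will come from Baire's theorem, so we need a complete space of regular measures. For $\mu\in\PP$ and $m\ge1$, put
\[
\tau_m(\mu)=\min\{\|p\|_{L^2(\mu)}^{1/m}\mid p\text{ monic of degree }m\}.
\]
This equals $\gamma_m^{-1/m}$ when the support is infinite. Only polynomials with zeros in $\Co(S)$ need be considered, so $\tau_m$ is continuous on $\PP$. We have $\tau_m\le\bar\tau_m$, where $\bar\tau_m$ is the same minimum for $\|\cdot\|_S$, and $\bar\tau_m\to\Cpct(S)$. Define
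\[
\RR=\{\mu\in\PP\mid\tau_m(\mu)\to\Cpct(S)\},
\]
with the metric $\|\mu-\mu'\|_*+\sup_m|\tau_m(\mu)-\tau_m(\mu')|$. By continuity of the $\tau_m$, this space is complete. By \eqref{monic}, it contains $(1-t)\mu+t\om_J$ for all $\mu\in\PP$ and $0<t\le1$.

If $\mu\in\RR$ and $x\in S$, then $(1-t)\mu+t\de_x\to\mu$ in $\RR$ as $t\to0$, since the value of $\tau_m$ at this measure lies between $(1-t)^{1/2m}\tau_m(\mu)$ and $\bar\tau_m$. So the measures that charge a given open disc meeting $S$ form a dense open set. Consequently the regular measures with support $S$ form a dense $G_\de$ in $\RR$.

\begin{lemma}\label{nbhd}
Let $\UU\subseteq\RR$ be open and non-empty. There are $\theta\in(0,\Cpct(S))$, $s\in(0,1/3)$ and a finitely supported $\mu_0\in\PP$ such that every $\mu\in\PP$ with
\begin{equation}\label{dominate}
\mu\ge(1-3s)\mu_0,\qquad \tau_m(\mu)^{2m}\ge\tfrac s2(m+1)^{-4}\theta^{2m}\quad(m\ge1)
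\end{equation}
is a weak* limit of members of $\UU$. Unless $0$ is an isolated point of $S$, we can take $0\notin\supp\mu_0$.
\end{lemma}
{\it Proof.}
Put $\kappa=\Cpct(S)$. Let $\UU$ contain the ball of radius $6\de$ about $\mu_*$, where $\de<\kappa/3$, and put $\theta=\kappa-\de$. Choose $m_0$ with $\theta<\tau_m(\mu_*)\le\bar\tau_m<\kappa+\de$ for $m\ge m_0$. Take $s<\de/7$ so small that $(1-3s)\theta>\kappa-2\de$, and that $\|\mu-\mu_*\|_*<7s$ implies $|\tau_m(\mu)-\tau_m(\mu_*)|<\de$ for $m<m_0$. Next choose $m_1$ so that the second condition in \eqref{dominate} forces $\tau_m(\mu)>\kappa-2\de$ for $m>m_1$. Finally, take a finitely supported $\mu_0$ so close to $\mu_*$ that $\|\mu_0-\mu_*\|_*<s$ and $\tau_m(\mu_0)>\theta$ for $m_0\le m\le m_1$. An atom at $0$ can be moved slightly if $0\in S'$.

Now \eqref{dominate} implies $\|\mu-\mu_*\|_*<7s$, and $\tau_m(\mu)>\kappa-2\de$ for all $m\ge m_0$. For small $t>0$ the measure $(1-t)\mu+t\om_J\in\RR$ satisfies the same inequalities with $3\de$ in place of $2\de$. It therefore belongs to $\UU$.
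\eop

By a \emph{core} we mean a compact set $F$, possibly empty, such that $D=\C\sm F$ is connected, $\partial F\subseteq S$, and $F$ has finitely many components, none of them a point. The boundary of each component is then a non-degenerate continuum. We write
\[
G=\Int F,\qquad \PP_F=\{\nu\in\PP\mid\supp\nu\subseteq S'\sm G,\ \hat\nu=0\text{ on }G\}.
\]
Note that $G\subseteq\Int K$, that $\overline D=\C\sm G$, and that $\Po(C)\subset G$ for each compact $C\subset G$.

\begin{lemma}\label{rational}
Let $F$ be a non-empty core and let $C_1\subset G$ be compact. Let $\HH$ be the space of functions $u=\operatorname{Re}h$, where $h$ is rational, finite at infinity, and has all its poles in $C_1$. Put $\|u\|=\int|u|\,d\om_F$.
\begin{enumerate}
\item[(i)] On each compact subset of $D$ we have $|u|+|\nabla u|\le c\|u\|$, with $c$ independent of $u$.
\item[(ii)] If $\deg h\le d$, then the supremum norm and the Lipschitz constant of $u$ on $\overline D$ are at most $e^{o(d)}\|u\|$ as $d\to\infty$, uniformly in $u$.
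\end{enumerate}
\end{lemma}
{\it Proof.}
By Harnack's inequality, harmonic measure for $D\cup\{\infty\}$ at a point of a given compact subset is at most $c\,\om_F$. This gives (i). Taking $h(\infty)$ real and integrating along paths from infinity, we also get $|h|\le c\|u\|$ on compact subsets of $D$.

Fix $\eta>0$ and a small $\rho>0$. Let $V=\{g_F<\de\}$, with $\de$ so small that each point of $\overline D$ is within $\rho$ of $\C\sm V$. Since $g_F$ is continuous, $V$ is open and $\partial V\subset D$. Hence $|h|\le c\|u\|$ on $\C\sm V$.

Let $z\in V$ satisfy $\dist(z,\overline D)\le\rho$, and let $V'$ be the component of $V$ containing $z$. It is simply connected by the maximum principle, and $\dist(z,\partial V')\le2\rho$. By Koebe's growth and one-quarter theorems, its Green's function satisfies
\[
\bigl(1-e^{-g_{V'}(z,\zeta)}\bigr)^2\le8\rho/|z-\zeta|.
\]
If $\rho$ was chosen small enough in terms of $\eta$ and $\dist(C_1,\overline D)$, then $g_{V'}(z,\zeta)\le\eta$ for all $\zeta\in C_1\cap V'$. The function $\log|h|-\sum_\zeta g_{V'}(\cdot,\zeta)$, summed over the poles in $V'$ with multiplicity, is subharmonic. So $|h(z)|\le ce^{\eta d}\|u\|$. This bound thus holds on the whole $\rho$-neighbourhood of $\overline D$, with $c$ depending on $\eta$. Cauchy's estimates give (ii), as $\eta$ was arbitrary.
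\eop

The following proposition is the central step. It produces an orthonormal polynomial which is prescribed inside the core and large away from a controlled set.

\begin{prop}\label{prescribe}
Let $\UU$ and $\mu_0$ be as in Lemma~\ref{nbhd}, let $F$ be a core, and let $C\subset G$ be compact. There is a compact set $E\subset G\cup(J\sm\{0\})$ with the following property. Suppose we are given
\begin{itemize}
\item a finite set $Y$ with $\supp\mu_0\subseteq Y\subset S$ and $Y\cap G\subseteq C$;
\item a polynomial $f$ that vanishes on $Y\cap G$;
\item a measure $\nu\in\PP_F$ and a finite set $Z\subset D\sm S$ of isolated zeros of $\hat\nu$;
\item a number $\de>0$.
\end{itemize}
Then there are arbitrarily large $n$ such that, for all $\mu$ in some non-empty open subset of $\UU$, the polynomial $P=P_n(\mu)$ satisfies
\begin{enumerate}
\item[(P1)] $|P-f|<\de$ on $C$;
\item[(P2)] $P(\D(z,\de))\supset\overline{\D(0,R)}$ for each $z\in(Y\sm G)\cup Z$;
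\item[(P3)] $|P(z)|>R$ whenever $\dist(z,E\cup Y\cup Z)\ge\de$.
\end{enumerate}
\end{prop}
{\it Proof.}
We build $P$ as a product of three factors, whose zeros lie near atoms of the measure, near $Z$, and in $G$, respectively.

\medskip
{\it Step 1: Preliminary choices.}
Let $\theta$ and $s$ be as in Lemma~\ref{nbhd}, and fix $\sigma>0$ with $e^{-2\sigma}\Cpct(S)>\theta$. Taking a power in Hilbert's theorem, choose a polynomial $q$ with positive leading coefficient such that
\[
|q|<e^{-1}\text{ on }C,\qquad C_1:=\{|q|\le e\}\subset G.
\]
If $C=\emptyset$, take $q\equiv3$. Put $M=\max\{e,\|q\|_S\}$ and $\eta=\sigma/(8\log M)$. Since $g_J=0$ on $C\subset\Int K$, Lemma~\ref{discs} gives $r>0$ such that $\Sigma_1=J\sm\D(0,r)$ satisfies
\begin{equation}\label{Sigma}
\Cpct(\Sigma_1)>e^{-\sigma}\Cpct(S),\qquad g_{\Sigma_1}<\eta\text{ on }C.
\end{equation}
We set $E=C_1\cup\Sigma_1$.

Now let $Y,f,\nu,Z,\de$ be given. Decreasing $\de$, we may assume that the closed discs of radius $\de$ about the points of $Z$ are disjoint, miss $S\cup F$, and contain no further zeros of $\hat\nu$. Let $\chi_0$ be the monic polynomial whose zeros are the points of $Z$, with their multiplicities as zeros of $\hat\nu$. Choose a compact convex neighbourhood $\XX$ of $\chi_0$ among the monic polynomials of the same degree. We take it so small that, for each $\chi\in\XX$, the zero set of $\chi$ is within Hausdorff distance $\de/2$ of $Z$, and
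\begin{equation}\label{chi}
|f\chi/\chi_0-f|<\de/2\quad\text{on }C.
\end{equation}
If $Z=\emptyset$, then $\XX=\{1\}$. By Rouch\'e's theorem there is $t\in(0,1)$ with the following property. For $\tilde\nu\in\PP$ with $\|\tilde\nu-\nu\|_*\le5t$, the zeros of the Cauchy transform of $\tilde\nu$ in the above discs are those of a polynomial $\chi[\tilde\nu]\in\XX$, which depends continuously on $\tilde\nu$.

Let $\HH$ be as in Lemma~\ref{rational} and put $\om=\om_F$. We have $\int u\,d\om=u(\infty)$ for $u\in\HH$. By partial fractions, also $\int u\,d\nu=u(\infty)$. There are a finite set $H\subset S\sm(F\cup Y)$ and a probability measure $\nu'$ on $\partial F\cup H$ such that
\begin{equation}\label{nuprime}
\|\nu'-\nu\|_*\le t,\qquad\Bigl|\int u\,d\nu'-u(\infty)\Bigr|\le\frac t2\|u\|\quad(u\in\HH).
\end{equation}
Indeed, choose a compact set $D_0\subset D\cap S'$ with $\nu(D\sm D_0)$ small, and replace $\nu|_{D\sm D_0}$ by its balayage onto $\partial F$. This does not change the integrals of functions in $\HH$. Since $D_0\subset S'$, the mass on $D_0$ can be moved by arbitrarily small distances to finitely many points of $S\sm(F\cup Y)$. Lemma~\ref{rational}(i) controls the resulting error.

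If $F=\emptyset$, only this last operation is needed. In that case we let $\HH$ consist of the constants and put $\om=\nu'$ and $\|u\|=|u|$, so that the rest of the proof applies unchanged.

Using Lemma~\ref{discs} again, delete small discs about the points of $Y\cup H$ from $\Sigma_1$, so that the remaining set $\Sigma$ still satisfies \eqref{Sigma}. From now on $N$ is a large integer and
\[
k=\lceil2\eta N\rceil\le\sigma N/4+1.
\]
All implied constants depend only on the choices made so far.

\medskip
{\it Step 2: The factors $A$ and $B$.}
Let $X_N$ be an $N$-point Fekete set of $\Sigma$. Let $A_1$ be the positive multiple of $\prod_{x\in X_N}(z-x)$ with $\|A_1\|_\Sigma=1$. Put $X=X_N\cup(Y\sm G)\subset S\sm G$, and
\[
A(z)=A_1(z)\prod_{y\in Y\sm G}(z-y),\qquad \ell_x(z)=\frac{A(z)}{A'(x)(z-x)}\quad(x\in X).
\]
The Fekete property gives $|A_1'(x)|\ge1/\operatorname{diam}S$ for $x\in X_N$. The partial fraction expansion of $1/A_1$ then gives $1/A_1(y)=O(N)$ for $y\in Y$. As $\dist(Y,\Sigma)>0$, it follows that
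\begin{equation}\label{A}
\sum_{x\in X}\frac1{|A'(x)|}=O(N),\qquad\frac1{|A(z)|}\le\frac{O(N)}{\dist(z,X)},\qquad\|\ell_x\|_\Sigma=O(N).
\end{equation}
Also $\|A\|_\Sigma=O(1)$, and $\|A\|_C=O(e^{\eta N})$ by the Bernstein--Walsh inequality.

Let $w(z)=\prod_{y\in Y\cap G}(z-y)$. The function $\phi=f/(wA\chi_0)$ is holomorphic on $G$ and is $O(N)$ on $C_1$. Its Hermite interpolant
\[
I(z)=\frac1{2\pi i}\oint_{|q|=1}\frac{q(\zeta)^k-q(z)^k}{q(\zeta)^k(\zeta-z)}\,\phi(\zeta)\,d\zeta
\]
has degree less than $k\deg q$; we take $I=0$ if $C=\emptyset$. By Cauchy's formula, $I-\phi=O(Ne^{-k})$ on $C$, and $|I|\le O(N)|q|^k$ where $|q|\ge e$. Put
\[
B=w\,(I+N^2q^k).
\]
This polynomial has degree $O(k)$ and positive leading coefficient. For large $N$,
\begin{equation}\label{B}
|B|\ge e^k\text{ on }\C\sm C_1,\qquad\|B\|_S\le e^{\sigma N/2},\qquad\|A\chi_0B-f\|_C=o(1).
\end{equation}
For the second estimate, the maximum principle on $\{|q|\le M\}$ gives $\|B\|_S=O(N^2M^k)$. The third quantity is $O(N^2e^{\eta N-k})$.

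\medskip
{\it Step 3: A balancing measure.}
Let
\[
S_N=\{z\in S\sm G\mid\dist(z,X)\ge e^{-k/2}\}.
\]
We claim that, for large $N$, to each positive measure $\alpha$ on $S\sm G$ of mass at most $e^{-k/3}$ we can assign, weak* continuously, a positive measure $\beta$ on $S_N$ such that
\begin{equation}\label{beta}
\begin{gathered}
\alpha+\beta\in\PP,\qquad\|\alpha+\beta-\nu\|_*\le5t,\\
\int\frac pB\,d(\alpha+\beta)=0\quad(\deg p<\deg B).
\end{gathered}
\end{equation}

Each component of $\bigcup_{x\in X}\D(x,e^{-k/2})$ has diameter $O(Ne^{-k/2})$, while $\partial F$ consists of finitely many non-degenerate continua. Also $H\subset S_N$ for large $N$. So there is a Borel map $T:\partial F\cup H\to S_N$ which moves points by $O(Ne^{-k/2})$.

Let $\HH_B=\{\operatorname{Re}(p/B)\mid\deg p\le\deg B\}$. This is a finite-dimensional subspace of $\HH$ containing the constants. By Lemma~\ref{rational}(ii),
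\[
\sup|u\circ T-u|+\int|u|\,d\alpha=o(1)\|u\|
\]
uniformly in $u\in\HH_B$ and in $\alpha$. By \eqref{nuprime}, the functional
\[
\Psi_\alpha(u)=u(\infty)-\int u\,d\alpha-\int u\circ T\;d\bigl((1-t)\nu'+t\om\bigr)
\]
therefore has norm at most $2t/3$ on $\HH_B$.

Since $\int|u\circ T|\,d\om\ge\frac34\|u\|$, the Hahn--Banach theorem represents each functional on $\HH_B$ of norm at most $3t/4$ as $u\mapsto\int(u\circ T)\psi\,d\om$, with $\psi$ real and $|\psi|\le t$. On the ball of radius $2t/3$ we can choose $\psi$ continuously: take a polytope between the two balls, triangulate it, choose $\psi$ at the vertices, and extend affinely on each simplex. Let $\psi$ represent $\Psi_\alpha$ in this way, and put
\[
\beta=T_*\bigl((1-t)\nu'+(t+\psi)\om\bigr).
\]
Then $\beta\ge0$ and $\int u\,d(\alpha+\beta)=u(\infty)$ for all $u\in\HH_B$. Moreover $\|\alpha+\beta-\nu\|_*\le4t+o(1)$. This proves the claim.

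\medskip
{\it Step 4: Exact orthogonality.}
With $\lambda_N$ from Lemma~\ref{fekete}, define a probability measure
\[
\lambda=(1-2s)\mu_0+s\lambda_N+se^{-2\sigma N}\om_\Sigma+\lambda_Y.
\]
Here $\lambda_Y$ spreads the remaining mass, which is at least $s$, evenly over $Y$. Thus $m_x:=\lambda(\{x\})\ge sN^{-3}$ for $x\in X$. Using Lemma~\ref{fekete} for $m<N$ and \eqref{monic} for $m\ge N$, we get for large $N$
\begin{equation}\label{lambda}
\tau_m(\lambda)^{2m}\ge s(m+1)^{-4}\theta^{2m}\qquad(m\ge1).
\end{equation}

For $\chi\in\XX$ and $\xi\in\C^X$ with all $|\xi_x|\le e^{-k/4}$, put
\[
A_\xi=A+\sum_{x\in X}\frac{\xi_x}{B(x)}\,\ell_x,\qquad P=A_\xi\,\chi\,B.
\]
The polynomial $P$ has positive leading coefficient and degree $n\ge N$. It vanishes on $Y\cap G$, and $P(x)=\chi(x)\xi_x$ for $x\in X$. By \eqref{A} and \eqref{B}, we have $\|A_\xi\|_\Sigma=O(1)$ and
\begin{equation}\label{Axi}
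A_\xi(z)/A(z)=1+O(Ne^{-3k/4})\qquad\text{if }\dist(z,X)\ge e^{-k/2}.
\end{equation}
In particular $A_\xi$, $\chi$ and $B$ are pairwise coprime.

The measure $\alpha=|P|^2\lambda$ lives on $S\sm G$ and has mass $O(e^{-k/2})+O(e^{-\sigma N})\le e^{-k/3}$. Let $\beta$ be the measure assigned to it in Step 3. For $x\in X$ put
\[
b_x=se^{-2\sigma N}\int|\chi B|^2\ell_x\overline{A_\xi}\,d\om_\Sigma+\int\frac{\ell_x}{A_\xi}\,d\beta,
\qquad
\xi_x^*=\frac{-\overline{b_x}}{m_x|\chi(x)|^2\,\overline{B(x)}}.
\]
By \eqref{A}, \eqref{B} and \eqref{Axi}, $b_x=O(Ne^{k/2})$. Hence $|\xi^*_x|=O(N^4e^{-k/2})\le e^{-k/4}$. So
\[
(\xi,\chi)\mapsto(\xi^*,\chi[\alpha+\beta])
\]
is a continuous self-map of a finite-dimensional compact convex set. By Brouwer's theorem it has a fixed point. We take $(\xi,\chi)$ to be one, and set
\[
\mu_1=\lambda+|P|^{-2}\beta.
\]

Then $|P|^2\mu_1=\alpha+\beta$, so $P$ has norm one in $L^2(\mu_1)$. It is orthogonal to the following three families.
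\begin{itemize}
\item The polynomials $A_\xi\chi p$ with $\deg p<\deg B$, by \eqref{beta}.
\item The polynomials $A_\xi Bp$ with $\deg p<\deg\chi$. Indeed, the Cauchy transform of $\alpha+\beta$ vanishes at the zeros of $\chi$, with multiplicity, and so $\int(p/\chi)\,d(\alpha+\beta)=0$.
\item The polynomials $\chi B\ell_x$ with $x\in X$, since
\[
\int\chi B\ell_x\overline P\,d\mu_1=m_x|\chi(x)|^2B(x)\overline{\xi_x}+b_x=0.
\]
\end{itemize}
By partial fractions, these families span the polynomials of degree less than $n$. So $P$ is the $n$th orthonormal polynomial of $\mu_1$.

\medskip
{\it Step 5: Verification of (P1)--(P3).}
By \eqref{A}, \eqref{B} and \eqref{Axi}, there is $c>0$ such that
\begin{equation}\label{large}
|P(z)|\ge\frac{c\,e^{k/2}}N\quad\text{if }z\notin C_1,\ \dist(z,X)\ge e^{-k/2},\ \dist(z,Z)\ge\de.
\end{equation}
This applies on $S_N$, so $\mu_1(\C)=1+o(1)$. By \eqref{lambda}, the measure $\mu_2=\mu_1/\mu_1(\C)$ satisfies \eqref{dominate}. It has infinite support, and $P_n(\mu_2)=\mu_1(\C)^{1/2}P$.

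For large $N$, this polynomial satisfies (P1) by \eqref{chi}, \eqref{B} and \eqref{Axi}, and it satisfies (P3) by \eqref{large}. Around each point of $(Y\sm G)\cup Z$ there is a circle of radius at most $\de$, independent of $N$, on which \eqref{large} holds. Inside it there is a point where $|P|\le1$, namely the centre or a zero of $\chi$. Applying the minimum principle to $P_n(\mu_2)-b$, where $|b|\le R$, gives (P2).

Properties (P1)--(P3) persist for all measures weak* close to $\mu_2$. For (P2) this follows from Hurwitz's theorem, and for (P3) only $|z|\le R$ matters, by \eqref{R}. By Lemma~\ref{nbhd}, such a weak* neighbourhood contains a non-empty open subset of $\UU$.
\eop

\section{Realizing the limits}\label{sec:real}

We first attach a core to the measure in (L1).

\begin{lemma}\label{core}
Let $\nu_0$ be a probability measure on $S'$, and let $O$ be the union of the components of $\C\sm\supp\nu_0$ on which $\hat\nu_0\equiv0$. Each compact subset of $O$ lies in the interior of a core $F$ with $\partial F\subseteq\supp\nu_0$, for which some $\nu\in\PP_F$ satisfies $\hat\nu=\hat\nu_0$ on $D\sm S$.
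\end{lemma}
{\it Proof.}
Let $O_1,\dots,O_j$ be the components of $O$ that meet the compact set. They are bounded. Put $F=\Po(\overline{O_1}\cup\dots\cup\overline{O_j})$. Then $\partial F\subseteq\bigcup\partial O_i\subseteq\supp\nu_0$, and each component of $F$ contains some $O_i$. So $F$ is a core.

The subharmonic function $v(z)=\int\log|z-x|\,d\nu_0(x)$ is constant on each $O_i$. It is then constant on $\overline{O_i}$, because a domain is non-thin at every point of its closure \cite[Theorem 3.8.3]{Ran}. Each component of $F$ has connected boundary, covered by the finitely many sets $\overline{O_i}$, so $v$ is constant on that boundary.

Let $\tilde v$ equal this constant on each component of $F$, and let $\tilde v=v$ on $D$. Then $\tilde v$ is upper semicontinuous, and $\tilde v\ge v$ with equality off $G$. Hence $\tilde v$ is subharmonic. It agrees with $v$ near infinity, so it is the potential of a probability measure $\nu$. This measure has no mass in $G$ and agrees with $\nu_0$ on $D$. Since $\hat\nu=2\,\partial\tilde v/\partial z$ off its support, it has the stated properties.
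\eop

\begin{lemma}\label{move}
If $F$ is a non-empty core and $0\in D\sm S$, then there is $\nu_1\in\PP_F$ with $\hat\nu_1(0)\ne0$.
\end{lemma}
{\it Proof.}
The domain $D\cup\{\infty\}$ is finitely connected, with non-degenerate boundary components. So it has a conformal map $\Phi$ onto the unit disc slit along arcs of circles centred at $0$, with $\Phi(\infty)=0$ \cite[Chapter VII]{Neh}. The function $v=-\log|\Phi|$ has no critical point in $D$. It extends continuously to $\C$ with a constant value $c_i$ on each component $F_i$ of $F$. By the maximum principle, $|v-c_i|\le c\,g_F$ near $F_i$.

For small $t>0$, the function $v_t=(1-t)g_F+tv$ is therefore at least $tc_i$ near $F_i$, with equality on $F_i$. So it is subharmonic. Up to a constant, it is the potential of a probability measure on $\partial F$, and this measure belongs to $\PP_F$. Its Cauchy transform at $0$ is $2\,\partial v_t/\partial z\,(0)$. This expression is affine in $t$ and non-zero at $t=1$, so it vanishes for at most one $t$.
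\eop

Call $L$ \emph{admissible} if it satisfies (L1) and (L2) and, in case $0$ is an isolated point of $S$, also $0\notin L$ or $S\subseteq L$.

\begin{prop}\label{dense}
Let $L$ be admissible, let $\eps>0$, and let $\UU\subseteq\RR$ be open and non-empty. There are arbitrarily large $n$ such that, on a non-empty open subset of $\UU$, we have $\Haus(J_n,L)\le3\eps$, and also $\Haus(K_n,L)\le3\eps$ if $L$ satisfies (L3).
\end{prop}
{\it Proof.}
Let $U=U(L)$, let $\nu_0$ be a measure as in (L1), and let $\mu_0$ be given by Lemma~\ref{nbhd}. By (L2), one of the following two cases holds.
\begin{itemize}
\item[I.] $U=\emptyset$ or $0\notin L$. Then $L\cap U=\emptyset$. If $0\notin L$, we may assume $\dist(0,L)>2\eps$.
\item[II.] $U\ne\emptyset$ and $0\in L\sm U$. Then $0$ is not an isolated point of $S$, and we take $0\notin\supp\mu_0$.
\end{itemize}

{\it Choice of the data.}
Put $\Gamma=\{z\mid\dist(z,L)\ge\eps\}$. Let $\Lambda$ be a finite $\eps$-dense subset of $L$, containing $0$ in Case II. By Lemma~\ref{U}, the set $\Gamma\cap U$ is compact. Choose a compact $C_0\subset U$ whose interior contains $(\Gamma\cup\Lambda)\cap U$ and is non-empty if $U\neq\emptyset$. Choose a polynomial $q_0$ with $|q_0|<1$ on $C_0$ and $|q_0|>1$ off $U$, taking $q_0\equiv2$ if $U=\emptyset$.

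In the notation of Lemma~\ref{core} we have $U\subseteq O$. Apply that lemma to $C_0\cup(\Lambda\cap O)$ to obtain $F$ and $\nu$. Then $\partial F\subseteq S\sm U\subseteq L$. Put
\[
Y=\supp\mu_0\cup(\Lambda\cap S),\qquad Z=\Lambda\sm(S\cup F),\qquad\Xi=(\Lambda\cup Y)\cap G.
\]
Thus $\Lambda\subseteq\Xi\cup(Y\sm G)\cup Z$. The points of $Z$ are zeros of $\hat\nu$ by (L1), and they are isolated zeros because they lie outside $O$. Choose a compact $C\subset G$ whose interior contains $C_0\cup\Xi\cup(\Gamma\cap G)$, and let $E$ be given by Proposition~\ref{prescribe}. In Case I put $f_0=0$.

\medskip
{\it Modification in Case II.}
Move each point of $\Lambda\cap U$ by less than $\eps$, to get a set $\Lambda'\subset(\Int C_0)\sm Y$. There is a polynomial $h$, equal to $1$ on $Y\cap G$, whose zero set in $C_0$ is $\Lambda'$. To see this, let $p$ be monic with zero set $\Lambda'$, and take a polynomial $p_1$ with $pe^{p_1}=1$ on $Y\cap G$. Then replace $e^{p_1}$ by a Taylor polynomial of high degree, corrected by Lagrange interpolation on $Y\cap G$.

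Choose a closed disc $\Delta$ about $0$, of radius $r<\eps$, on which $|q_0|>1$ and which contains no non-zero point of $\Lambda\cup Y$. We also require $\Delta\subset\Int C$ if $0\in G$, and $\Delta\cap E=\emptyset$ if $0\notin G$. We now replace the point $0$ by a point $a\ne0$ with $|a|(1+\|h\|_{C_0})<r$, as follows.
\begin{itemize}
\item If $0\in G$, take any such $a$. Replace $0$ by $a$ in $\Xi$, and delete $0$ from $Y$ if it is there.
\item If $0\in S\sm G$, choose $a\in S\sm G$ and replace $0$ by $a$ in $Y$. This is possible because either $0\in\partial F$ or $0\in S'\sm F$.
\item If $0\in Z$, replace $\nu$ by $(1-t)\nu+t\nu_1$, with $\nu_1$ from Lemma~\ref{move} and $t>0$ small. By Hurwitz's theorem we can replace each point of $Z$ by a nearby isolated zero of the new Cauchy transform. The point $a$ that replaces $0$ is non-zero, and is as small as we wish. The other points move by less than $\eps$ and stay outside $\Delta$.
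\end{itemize}
Now $\Delta\cap(\Xi\cup Y\cup Z)=\{a\}$. Put $f_0=a(1-h)$. Then $f_0$ vanishes on $Y\cap G$, and
\begin{equation}\label{f0}
f_0(C_0)\subset\Int\Delta,\qquad C_0\cap f_0^{-1}(a)=\Lambda'.
\end{equation}

{\it The polynomials.}
In both cases, apply Proposition~\ref{prescribe} for $j=1,2,\dots$ with
\[
f=f_0+q_0^{\,j}\prod_{\zeta\in\Xi}(z-\zeta),\qquad\de=1/j.
\]
We obtain degrees $n_j\to\infty$ and non-empty open sets $\UU_j\subseteq\UU$. Pick any $\mu_j\in\UU_j$ and write $\Pi_j=P_{n_j}(\mu_j)$, with Julia set $J(\Pi_j)$ and filled Julia set $K(\Pi_j)$. Since the $\mu_j$ are arbitrary, it suffices to prove the required inequalities for $\Pi_j$ when $j$ is large.

Say that a set \emph{escapes} if it misses $K(\Pi_j)$ for all large $j$. We have the following three facts.
\begin{enumerate}
\item[(a)] $\Pi_j\to f_0$ uniformly on $C_0$.
\item[(b)] Every compact subset of $\{z\in C\sm\Xi\mid|q_0(z)|>1\}$ escapes. So does every closed set disjoint from $E\cup Y\cup Z$.
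\item[(c)] $\dist(z,J(\Pi_j))\to0$ if $z\in(Y\sm G)\cup Z$, or if $z\in\Xi$ and $|q_0(z)|>1$.
\end{enumerate}
Indeed, (a) and (b) follow from (P1), (P3) and \eqref{R}. The first part of (c) follows from (P2) and complete invariance. In the second part, $\Pi_j(z)$ is bounded while $\Pi_j\to\infty$ on small circles about $z$. So the image of any disc about $z$ again covers $\overline{\D(0,R)}$ for large $j$.

\medskip
{\it Every point of $L$ is close to the Julia set.}
Each point of $\Lambda\sm U$ is within $\eps$ of a point to which (c) applies. Points of $\Lambda\cap U$ occur only in Case II. There (c) gives points $a_j\in J(\Pi_j)$ with $a_j\to a$. By (a), \eqref{f0} and Hurwitz's theorem, each point of $\Lambda'$ is a limit of solutions of $\Pi_j(z)=a_j$, and these lie in $J(\Pi_j)$. Hence, for large $j$, every point of $L$ is within $3\eps$ of $J(\Pi_j)$.

\medskip
{\it The set $\Gamma$ is avoided.}
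It remains to show that $\Gamma$ misses $J(\Pi_j)$ for large $j$, and that $\Gamma$ escapes if $0\notin U$. Since $\partial U\cup\partial G\subseteq L$, the set $\Gamma$ is the disjoint union of the closed sets
\[
\Gamma\cap U,\qquad(\Gamma\cap G)\sm U,\qquad\Gamma\sm(G\cup U).
\]
We have $S\subseteq L\cup U$, and all points of $(\Xi\cup Z)\sm U$ are at distance less than $\eps$ from $L$. So the second set misses $\Xi$, and the third misses $E\cup Y\cup Z$. Both escape, by (b). We are left with $\Gamma\cap U\subset\Int C_0$, and may assume $U\ne\emptyset$.

In Case I the disc $\Delta_0=\overline{\D(0,\eps)}$ lies in $\Gamma$, and $\Pi_j(C_0)\subset\Delta_0$ for large $j$. If $0\notin U$, then $\Delta_0\subset\Gamma\sm U$ escapes, and so does $C_0$. If $0\in U$, then $\Delta_0\subset C_0$. Hence $C_0\subseteq K(\Pi_j)$, and $\Int C_0$ misses $J(\Pi_j)$.

In Case II, $\Gamma$ misses $\Lambda'$. By \eqref{f0}, the set $f_0(\Gamma\cap U)$ has a compact neighbourhood in $\Delta\sm\{a\}$. This neighbourhood escapes, by (b) and the choice of $\Delta$. By (a), $\Gamma\cap U$ escapes as well.
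\eop

{\it Proof of Theorems~\ref{main}(ii) and~\ref{general}(ii).}
Choose a countable family of admissible sets which is dense among all admissible sets, and whose members satisfying (L3) are dense among the admissible sets satisfying (L3). For $L$ in this family and $i\ge2$, consider the measures in $\RR$ for which the inequalities of Proposition~\ref{dense} hold with $\eps=1/i$ and some $n\ge i$. By that proposition, they contain a dense open set.

By Baire's theorem, some regular measure $\mu$ with support $S$ lies in all these sets. The family of limits of a sequence is closed. So for this $\mu$, every admissible $L$ is a limit of $\{J_n\}$, and it is a limit of $\{K_n\}$ if it satisfies (L3). This proves Theorem~\ref{main}(ii).

If $Z$ is as in Theorem~\ref{general}(ii), then $Z\subseteq\Co(S')$, so $L=S\cup Z$ is compact. Here $U(L)=\emptyset$, so $L$ is admissible and satisfies (L3). Suppose that $z\notin S$ is a convex combination $\sum t_ix_i$ of points of $S'$. The Cauchy transform of $\sum t_i|z-x_i|^2\de_{x_i}$ at $z$ equals $\sum t_i\overline{(z-x_i)}=0$. So we may take $Z=\{z\}$. With Theorem~\ref{bounds}(i), this gives the formula for the upper limits.

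Finally, $U(J)\subseteq\Int K$, and $\hat\om_J=0$ on $\Int K$. Also $\supp\om_J\subseteq J\cap S'$, since $\om_J$ has no atoms. So $J$ satisfies (L1) and (L2), and it is admissible if $0$ is not an isolated point of $K$. In that case $J$ is a limit of $\{J_n\}$, and $\liminf J_n=J$.
\eop

\section{Convex curves and the disc}

For simple supports, conditions (L1)--(L3) become purely topological.

\begin{cor}
\begin{enumerate}
\item[(i)] Let $S$ be the boundary of a compact convex set $K$ with more than one point. The possible limits of $\{J_n\}$, and those of $\{K_n\}$, are exactly the compact sets $L$ with $S\subseteq L\subseteq K$.
\item[(ii)] Let $S$ be the closed unit disc. The possible limits of $\{K_n\}$ are the compact sets $L$ with $\partial S\subseteq L\subseteq S$ such that $0$ and $\partial S$ lie in the same component of $L$. The possible limits of $\{J_n\}$ are these sets, together with all connected compact sets between $\partial S$ and $S$.
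\end{enumerate}
In each case a single regular measure produces all of them.
\end{cor}
{\it Proof.}
In both cases Lemma~\ref{U} and the choice $\nu=\om_J$ show that (L1) is equivalent to $J\subseteq L\subseteq K$. Part (i) now follows from Theorems~\ref{bounds} and~\ref{general}.

In (ii), let $L_1$ be the component of $L$ containing the circle. It misses the hull of every compact subset of $W(L)=S\sm L$. On the other hand, each point of $L\sm L_1$ is separated from the circle by such a subset. Thus $U(L)=S\sm L_1$. So (L2) says that $L=L_1$ or $0\in L_1$, and (L3) says that $0\in L_1$. Now apply Theorem~\ref{main}.
\eop

\begin{rem}\label{isolated}\rm
Condition (L2) can fail when $S$ has an isolated point in $\Int K$. Let $S=\partial\D(3,1)\cup\{3\}$ and $f(z)=10(z-3)$. Apply Proposition~\ref{prescribe} with $F=K$, $\nu=\om_J$ and $Z=\emptyset$, and then Baire's theorem. We obtain a regular measure with support $S$, and a subsequence along which $P_n\to f$ locally uniformly on $G=\D(3,1)$ and $J_n\to L$, say. Then $J\subseteq L\subseteq K$. By complete invariance and Hurwitz's theorem, $L\cap G=f^{-1}(L)$, which is a non-empty subset of $\overline{\D(3.3,\,0.1)}$. Hence $U(L)=G$ meets $L$, although $0\notin L$.
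\end{rem}

\begin{thebibliography}{99}

\bibitem{BE} T. Bayraktar and M. Efe, \emph{On dynamics of asymptotically minimal polynomials}, arXiv:2204.08438.

\bibitem{CHPP} J. S. Christiansen, C. Henriksen, H. L. Pedersen and C. L. Petersen, \emph{Julia sets of orthogonal polynomials}, Potential Anal. 50 (2019), 401--413.

\bibitem{CHPP2} J. S. Christiansen, C. Henriksen, H. L. Pedersen and C. L. Petersen, \emph{Filled Julia sets of Chebyshev polynomials}, J. Geom. Anal. 31 (2021), 12250--12263.

\bibitem{LY} K. A. Lindsey and M. Younsi, \emph{Fekete polynomials and shapes of Julia sets}, arXiv:1607.05055.

\bibitem{Neh} Z. Nehari, \emph{Conformal Mapping}, McGraw--Hill, 1952.

\bibitem{PU} C. L. Petersen and E. Uhre, \emph{Weak limits of the measures of maximal entropy for orthogonal polynomials}, Potential Anal. 54 (2021), 219--225.

\bibitem{Ran} T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

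\bibitem{Saff} E. B. Saff, \emph{Remarks on relative asymptotics for general orthogonal polynomials}, Contemp. Math. 507 (2010), 233--239.

\bibitem{Sim} B. Simanek, \emph{A new approach to ratio asymptotics for orthogonal polynomials}, arXiv:1111.6348.

\bibitem{SiT} B. Simon and V. Totik, \emph{Limits of zeros of orthogonal polynomials on the circle}, Math. Nachr. 278 (2005), 1615--1620.

\bibitem{StT} H. Stahl and V. Totik, \emph{General Orthogonal Polynomials}, Cambridge University Press, 1992.

\end{thebibliography}

\end{document}
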